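# Logarithmic Shares for Evolving Secret Sharing with Dynamic Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study evolving secret sharing with dynamic thresholds: parties arrive without end, shares are never updated, and a coalition is authorized if, for some $t$, it contains $k_t$ of the first $t$ parties. To our knowledge, the best published information-theoretic scheme for general thresholds gives $O(t^4)$ bits to party $t$, with perfect security. We show that a statistical error $\varepsilon$ per coalition reduces this to $\ell+O(\log(t/\varepsilon))$ bits for an $\ell$-bit secret. The scheme is explicit and needs neither a computational assumption nor a bound on the number of parties. It works over formal power series and attenuates each dummy variable according to the logarithm of its age. We also prove that linear schemes with public seeds need $\Omega(\log t)$ bits for evolving majority, even with constant error. The optimal order of growth in this class is therefore $\log t$.

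## I. Introduction

A dealer shares a secret among parties that arrive one at a time. The dealer does not know how many will come and cannot contact a party again. As the population grows, so should the number of parties needed to recover the secret. The basic example is *evolving majority*, in which a coalition is authorized if it formed a strict majority at some moment. We ask how fast the share of the $t$-th party must grow with $t$.

### A. State of the art

**Thresholds and hierarchies.**
Shamir's scheme [1] realizes a threshold among $n$ parties with shares of about $\log n$ bits. This order is necessary for perfect schemes, by the results of Kilian and Nisan and of Bogdanov, Guo and Komargodski; see [2]. For a fixed number of parties, dynamic thresholds are the multilevel structures of Simmons [3]. They have linear schemes in which later parties see more dummy variables [4], [5]. If $n$ is known, random coefficients from a field of size $O(n/\varepsilon)$ serve each coalition with probability $1-\varepsilon$. The field must thus be chosen as a function of $n$.

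**Evolving secret sharing.**
Komargodski, Naor and Yogev [6] removed the knowledge of $n$. For a fixed threshold $k$, they obtained shares of $(k-1+o(1))\log t$ bits. Cheng et al. [7] gave an algebraic construction for fixed thresholds based on truncated power series. Some evolving structures require exponential shares [8], and Alon et al. [9] identified broad classes that admit smaller ones.

**Evolving secret sharing and dynamic thresholds.**
The existence of an efficient scheme for dynamic thresholds was left open in [6]. Komargodski and Paskin-Cherniavsky [10] gave one with shares of $O(t^4\log t)$ bits, and Xing and Yuan [11] reduced this to $O(t^4)$. Both schemes are perfect.

Two relaxations have been used to obtain smaller shares. Beimel and Othman [12], [13] allow a gap between authorized and unauthorized coalitions. They obtain constant shares for a linear gap and polynomial shares for a gap $t^\beta$. Francati and Venturi [14] consider computationally bounded adversaries and polynomially many parties. Francati, Giammusso and Venturi [15] recently reached polylogarithmic shares, with adaptive privacy. To our knowledge, their constructions also rest on cryptographic assumptions.

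### B. Contributions and organization

We keep exact thresholds, unbounded adversaries and infinitely many parties, and we allow a statistical error. The results are as follows.

- For every threshold sequence, party $t$ needs only $\ell+O(\log(t/\varepsilon))$ bits. The thresholds may be revealed to the dealer online, and all algorithms run in polynomial time.
- For evolving majority, every linear scheme with public seeds and error at most $1/15$ gives more than $(\log n-10)/3$ bits to one of the first $n$ parties. Our scheme belongs to this class, so its order of growth is optimal there.

Two limitations should be stated.

- The error bound applies to each coalition chosen independently of the dealer's coins. We do not prove perfect or adaptive security, and we do not improve the share size of perfect schemes.
- The lower bound does not cover arbitrary nonlinear schemes.

Power series are used for evolving schemes in [7]. Random polynomial coefficients of growing degree were used by Ho, Jaggi, Vyetrenko and Xia [16] to code over networks of unknown size. The new ingredient here is an attenuation of the coefficients that stops losses of precision from accumulating. Its analysis leads to a recursion of the type studied by Derrida and Retaux [17], for which we prove the bound that we need.

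Sec. II defines the model and states the upper bound. Sec. III states the lower bound and discusses evolving majority. Sec. IV concludes, and the proofs are in the Appendices.

## II. Evolving Scheme for Dynamic Thresholds

Logarithms are in base $2$. We write $[t]=\{1,\dots,t\}$ and $y^+=\max(y,0)$. Let $k_1\le k_2\le\cdots$ be public positive integers. A finite set $A$ of parties is *authorized* if

$$|A\cap[t]|\ge k_t\quad\text{for some }t. \tag{1}$$

It is *unauthorized* otherwise, that is, if

$$|A\cap[t]|\le k_t-1\quad\text{for every }t. \tag{2}$$

**Definition 1.** An *evolving scheme with error* $\varepsilon$ is a randomized dealer that holds a secret $s$ and, at time $t$, outputs a share $Z_t$ for party $t$. It satisfies two conditions.

- *Correctness.* For every authorized $A$ and every $s$, a decoder recovers $s$ from $(Z_t)_{t\in A}$ with probability at least $1-\varepsilon$.
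- *Privacy.* For every unauthorized $A$ and all $s,s'$, the laws of $(Z_t)_{t\in A}$ under $s$ and $s'$ are at statistical distance at most $\varepsilon$.

**Definition 2.** The scheme is *seeded linear* over a finite field $\mathbb F$ if the following hold.

- The secret is a vector over $\mathbb F$, and the dealer draws a seed $\omega$ independently of it.
- Each share has the form $Z_t=(\omega_t,Y_t)$, where $\omega_t$ is a function of $\omega$. Given $\omega$, the part $Y_t$ is an $\mathbb F$-linear function of the secret and of independent uniform dummy variables.
- Privacy still holds when all of $\omega$ is added to the coalition's view.

Every perfect linear scheme is seeded linear, with an empty seed.

The classical approach [4], [5] introduces dummy variables $r_2,r_3,\dots$ as the threshold rises, and sets

$$Y_t=a_{t1}s+\sum_{j=2}^{k_t}a_{tj}r_j. \tag{3}$$

Under (1), some prefix of the coalition has enough equations to eliminate its dummy variables. Under (2), no prefix has more equations than dummy variables.

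With infinitely many parties, uniform coefficients from a fixed field $\mathbb F_q$ fail. For majority, the unauthorized set $\{2,4,\dots,2m\}$ gives a triangular system with $m$ pivots. At the first zero pivot, the set learns $s$ with probability $1-1/q$, and such a pivot appears once $m$ is much larger than $q$.

Over $\mathbb F_2[[x]]$, a pivot divisible by $x$ only costs a few digits of precision, but these costs can add up along the $m$ pivots. We therefore multiply $a_{tj}$ by a power of $x$ whose exponent is the height of a dyadic interval covering the age of $r_j$, up to a constant factor. The attenuation absorbs the losses scale by scale and occupies only $O(\log t)$ digits.

**Theorem 1 (Upper bound).** *Let $\ell\ge1$, $0<\varepsilon\le1/2$ and $\lambda=\lceil\log(1/\varepsilon)\rceil+1$. For every threshold sequence, there is a seeded $\mathbb F_2$-linear evolving scheme for $\ell$-bit secrets with error $\varepsilon$, in which the share of party $t$, including its seed, has at most*

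$$\ell+28\lfloor\log t\rfloor+10\lambda+35$$

*bits. At time $t$, the dealer uses only $k_1,\dots,k_t$. Sharing at time $t$ and decoding from a subset of $[t]$ take time polynomial in $t$, $\ell$ and $\lambda$.*

The proof is given in Appendix A.

**Remark.** A party of integer weight $w_t$ can be treated as $w_t$ consecutive parties with the same threshold. Dynamic weighted thresholds thus have shares of $w_t(\ell+O(\log(W_t/\varepsilon)))$ bits, where $W_t=w_1+\dots+w_t$.

## III. Share Size of Seeded Linear Schemes

### A. Lower bound

For a fixed threshold $k$, a statistical error removes all dependence on $t$. It suffices to use Shamir's scheme over a field of size $O(k^2/\varepsilon)$ and to give each party a random nonzero evaluation point. The logarithmic lower bounds for perfect schemes therefore do not carry over directly. For growing thresholds, a logarithmic cost remains.

**Theorem 2 (Lower bound).** *Let $k_t=\lfloor t/2\rfloor+1$. Consider a seeded linear scheme, over any finite field, with a nontrivial secret and error $\varepsilon\le1/15$. For every integer $\sigma\ge0$, there are a party $t\le2^{3\sigma+7}$ and a seed for which $Y_t$ takes more than $2^\sigma$ values.*

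The proof is given in Appendix B. Taking $\sigma=\lfloor(\log n-7)/3\rfloor$ for $n\ge128$, some party among the first $n$ needs more than $(\log n-10)/3$ bits.

### B. Example: evolving majority

The table compares the bounds for a one-bit secret.

| Result | Security | Share size |
|---|---|---|
| [10] | perfect | $O(t^4\log t)$ |
| [11] | perfect | $O(t^4)$ |
| Theorem 1 | error $\varepsilon$ | $O(\log(t/\varepsilon))$ |
| Theorem 2, seeded linear schemes | error at most $1/15$ | $\Omega(\log t)$ for some party in $[t]$ |

For every fixed $0<\varepsilon\le1/15$, the largest of the first $n$ shares in an optimal seeded linear scheme has $\Theta(\log n)$ bits. This is also the order obtained with random coefficients when $n$ is known in advance.

## IV. Conclusion

With statistical security, dynamic thresholds admit evolving schemes with logarithmic shares, and this order is optimal for seeded linear schemes. It remains open whether the lower bound extends to nonlinear schemes, and whether logarithmic shares are compatible with adaptive corruptions or with zero error.

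## Appendix A. Proof of Theorem 1

Replacing $k_t$ by $\min(k_t,t+1)$ does not change the authorized sets, so we assume $k_t\le t+1$.

Let $\mathcal O=\mathbb F_2[[x]]$ and $\mathcal K=\mathbb F_2((x))$. The valuation $\nu(y)$ is the lowest exponent of $x$ in $y$, with $\nu(0)=\infty$. The valuation of a vector is the minimum over its entries. A uniform element of $\mathcal O$ has independent uniform digits.

A random bit string is *$\eta$-biased* if $|\mathbb E(-1)^{\varphi}|\le\eta$ for every nonzero linear form $\varphi$ of its bits. We use the powering generator of Alon, Goldreich, Håstad and Peralta [18]. From a uniform seed in $\mathbb F_{2^m}^2$, it produces $n$ bits with bias at most $(n-1)/2^m$. The field can be constructed deterministically in time polynomial in $m$ [19].

### A. Random scheme

The *generation* of time $t$ is $g(t)=\lfloor\log t\rfloor$, and $I_g=\{2^g,\dots,2^{g+1}-1\}$. A *dyadic interval of height $h$* is a set $\{i2^h,\dots,(i+1)2^h-1\}$. Thus $I_g$ has height $g$.

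Column $j\ge2$ *arrives* at time $\tau(j)=\min\{t:k_t\ge j\}$, if such a time exists. For $\tau\le t$, define $h(t,\tau)$ as follows.

- If $g(t)=g(\tau)$, it is the height of the smallest dyadic interval containing $t$ and $\tau$.
- If $g(t)>g(\tau)$, it is $g(\tau)+1$.

Set

$$b_g=14(g+1)+2\lambda,\qquad d_t=\lambda+2g(t)+3.$$

The secret is a polynomial $s\in\mathbb F_2[x]$ of degree less than $\ell$. The scheme is the following.

- *Dummy variables.* When column $j$ arrives, the dealer draws $r_j$ uniformly from $x^{-b_{g(\tau(j))}}\mathcal O/x^{\ell+\lambda}\mathcal O$.
- *Seed of party $t$.* The dealer draws a uniform polynomial $\xi_{t1}$ of degree less than $d_t$. Independently, it draws a seed of the generator with $m=3d_t$. The output bits are the digits of polynomials $\xi_{t2},\dots,\xi_{tk_t}$ of degree less than $d_t$. The part $\omega_t$ consists of $\xi_{t1}$ and the generator seed. Different parties have independent seeds.
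- *Share of party $t$.* The part $Y_t$ is (3) modulo $x^{\ell+\lambda}$, with

$$a_{t1}=\xi_{t1},\qquad a_{tj}=x^{8h(t,\tau(j))}\xi_{tj}\quad(2\le j\le k_t). \tag{4}$$

We put $a_{tj}=0$ for $j>k_t$.

The generator outputs at most $td_t$ bits. Since $t\le2^{d_t/2}$ and $d_t\le2^{d_t/2}$, the digits of $(\xi_{t1},\dots,\xi_{tk_t})$ form a $2^{-2d_t}$-biased string.

All coefficients lie in $\mathcal O$, so $Y_t\in x^{-b_{g(t)}}\mathcal O/x^{\ell+\lambda}\mathcal O$. The share therefore has

$$7d_t+\ell+\lambda+b_{g(t)}=\ell+28g(t)+10\lambda+35 \tag{5}$$

bits.

### B. Decoding error probability

Let $A$ be authorized. Choose $t$ as in (1) and a subset $B\subseteq A\cap[t]$ of size $k_t$.

The $k_t$ vectors $(a_{u2},\dots,a_{uk_t})$, $u\in B$, lie in a space of dimension $k_t-1$. By linear algebra over $\mathbb F_2[x]$, the decoder computes from them a dependency $(\beta_u)_{u\in B}$ with polynomial entries. After dividing by a power of $x$, some $\beta_{u^*}$ is a unit of $\mathcal O$. Then

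$$\sum_{u\in B}\beta_uY_u\equiv\gamma s\pmod{x^{\ell+\lambda}},\qquad\gamma=\sum_{u\in B}\beta_u\xi_{u1}.$$

The dependency is independent of $(\xi_{u1})_{u\in B}$, and $d_{u^*}\ge\lambda$. Hence $\gamma$ is uniform modulo $x^\lambda$. With probability $1-2^{-\lambda}$ we have $\nu(\gamma)<\lambda$, and division by $\gamma$ then gives $s$. The decoding error is at most $2^{-\lambda}\le\varepsilon$.

### C. Leakage with uniform coefficients

Fix an unauthorized set $A=\{u_1<\dots<u_m\}$ with $m\ge1$. By (2),

$$k_{u_i}\ge i+1\quad\text{for all }i. \tag{6}$$

Let $J=\{2,\dots,m+1\}$, and define

$$M=(a_{uj})_{u\in A,\,j\in J},\qquad c=(a_{u1})_{u\in A}.$$

Let $\mathcal G$ be the event that $M$ is invertible over $\mathcal K$ and that $\rho=M^{-1}c$ satisfies

$$\nu(\rho_j)\ge-b_{g(\tau(j))}\quad\text{for all }j\in J. \tag{7}$$

Suppose that the seeds satisfy $\mathcal G$, and let $s,s'$ be two secrets. By (7), the translation $r_j\mapsto r_j+(s+s')\rho_j$, $j\in J$, permutes the possible values of the dummy variables. Since $M\rho=c$, applying it while replacing $s$ by $s'$ leaves $(Y_u)_{u\in A}$ unchanged. The statistical distance between the two views, with all of $\omega$ included, is therefore at most $\mathbb P(\mathcal G^c)$.

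In this subsection, we bound this probability in an *ideal model* in which all the $\xi_{uj}$ are independent and uniform in $\mathcal O$.

A matrix $N$ over $\mathcal O$ can be brought to the Smith form $\operatorname{diag}(x^{e_1},\dots,x^{e_r},0,\dots)$ by row and column transformations that are invertible over $\mathcal O$. These transformations preserve the valuations of vectors. Define the *defect* $\delta(N)=\max_i e_i$, with $\delta(N)=0$ if $N$ is zero or empty. Every vector $v$ in the $\mathcal K$-column space of $N$ then has a preimage of valuation at least $\nu(v)-\delta(N)$.

Throughout, $z=\sqrt2$.

**Lemma 1.** *A uniform matrix $G$ over $\mathcal O$, of any dimensions, satisfies $\mathbb E z^{\delta(G)}\le5/2$.*

*Proof.* The empty case is trivial. Transposition preserves the defect, so let $G$ have $p$ rows and $n\le p$ columns.

If $\delta(G)\ge y\ge1$, there is a vector $v$ with $\nu(v)=0$ and $Gv\equiv0\pmod{x^y}$. Modulo $x^y$ and up to the $2^{y-1}$ units, there are at most $2^{ny-y+1}$ such candidates. Each satisfies the congruence with probability $2^{-py}$. Thus $\mathbb P(\delta(G)\ge y)\le2^{1-y}$, and

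$$\mathbb E z^{\delta(G)}\le1+\sum_{y\ge1}(z^y-z^{y-1})2^{1-y}=1+\sqrt2.\qquad\blacksquare$$

**Lemma 2.** *Fix matrices $N_1,N_2$ over $\mathcal O$ and an integer $w\ge0$. Let $G$ be uniform, and set*

$$N=\begin{pmatrix}N_1&0\\x^wG&N_2\end{pmatrix}.$$

*There is a random variable $\Delta\ge0$ with $\mathbb E z^\Delta\le5/2$ for which the following holds, where $\mu=(\delta(N_1)-w)^++\Delta$. Every $v$ in the column space of $N$ has a preimage $(y',y'')$ with*

$$\nu(y')\ge\nu(v)-w-\mu,\qquad\nu(y'')\ge\nu(v)-\mu-\delta(N_2). \tag{8}$$

*In particular,*

$$\delta(N)\le w+(\delta(N_1)-w)^++(\delta(N_2)-w)^++\Delta. \tag{9}$$

*Proof.* Bring $N_1$ and $N_2$ to Smith form, with nonsingular diagonal blocks $D_1$ and $D_2$. The transformations do not depend on $G$, so the transformed $G$ is still uniform. Split it into four blocks accordingly, and let $\Delta=\delta(G_{22})$. Lemma 1 gives the moment bound.

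Scale $v$ so that $\nu(v)=0$. With $y'=(y_1,y_2)$ and $y''=(y_3,y_4)$, the system reads

$$\begin{aligned}
D_1y_1&=v_1,\qquad 0=v_2,\\
x^w(G_{11}y_1+G_{12}y_2)+D_2y_3&=v_3,\\
x^w(G_{21}y_1+G_{22}y_2)&=v_4.
\end{aligned}$$

The first equation determines $y_1$, and $\nu(y_1)\ge-\delta(N_1)$.

Since the system is solvable, $x^{-w}v_4-G_{21}y_1$ lies in the column space of $G_{22}$. Its valuation is at least $-\max(w,\delta(N_1))$. We can thus choose $y_2$ with

$$\nu(y_2)\ge-\max(w,\delta(N_1))-\Delta=-w-\mu.$$

The remaining equation determines $y_3$, and $\nu(y_3)\ge-\mu-\delta(N_2)$. Taking $y_4=0$ proves (8).

It follows that $\delta(N)\le\mu+\max(w,\delta(N_2))$, which is (9). $\blacksquare$

For a dyadic interval $I$ of height $h$ inside one generation, let $N_I$ be the submatrix of $M$ with rows in $I$ and columns arriving in $I$. Put $X_I=(\delta(N_I)-8h)^+$.

**Lemma 3.** *In the ideal model, $\mathbb E z^{X_I}\le4$ and $\mathbb E z^{(X_I-8)^+}\le5/4$.*

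*Proof.* The second bound follows from the first, because $z^{(X-8)^+}\le1+z^X/16$. We prove the first by induction on $h$.

If $h=0$, then $N_I$ is uniform and Lemma 1 applies.

If $h\ge1$, let $I'$ and $I''$ be the earlier and later halves of $I$. By (4), $N_I$ has the form in Lemma 2, with $N_1=N_{I'}$, $N_2=N_{I''}$ and $w=8h$. The three blocks are independent. Therefore

$$X_I\le(X_{I'}-8)^++(X_{I''}-8)^++\Delta, \tag{10}$$

$$\mathbb E z^{X_I}\le\tfrac54\cdot\tfrac54\cdot\tfrac52<4. \tag{11}$$

Here (10) is (9), combined with $\delta(N_{I'})\le8(h-1)+X_{I'}$ and the same bound for $I''$. For (11), we condition on $N_{I'}$ and $N_{I''}$, bound the moment of $\Delta$ by Lemma 2, and apply the induction hypothesis. $\blacksquare$

**Lemma 4.** *In the ideal model, $\mathbb P(\mathcal G^c)\le2^{-\lambda}$.*

*Proof.* By (6), $\det M$ is a nonzero polynomial in the $\xi_{uj}$: it contains the monomial $\prod_i\xi_{u_i,i+1}$. These variables are independent and have no atoms, so $M$ is almost surely invertible.

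Let $M_g$ be the submatrix of $M$ whose rows lie in, and whose columns arrive in, generations $g,g+1,\dots$. Then $M_0=M$, and (4) gives

$$M_g=\begin{pmatrix}N_{I_g}&0\\x^{8(g+1)}G_g&M_{g+1}\end{pmatrix},$$

where $G_g$ is uniform and the three blocks are independent.

Let $\mu_g$ and $\Delta_g$ be the variables of Lemma 2 for this decomposition. We have $\mu_g\le(X_{I_g}-8)^++\Delta_g$. Lemmas 2 and 3 yield

$$\mathbb E[z^{\mu_g}\mid M_{g+1}]\le\tfrac54\cdot\tfrac52<4.$$

Write $S_g=\mu_0+\dots+\mu_g$ and $S_{-1}=0$. Each $\mu_{g'}$ with $g'>g$ is a function of $M_{g+1}$, so successive conditioning gives $\mathbb E z^{S_g}\le4^{g+1}$. By Markov's inequality,

$$\mathbb P\big(S_g>6(g+1)+2\lambda\big)\le2^{-(g+1)-\lambda}.$$

With probability at least $1-2^{-\lambda}$, we therefore have

$$S_g\le6(g+1)+2\lambda\quad\text{for all }g. \tag{12}$$

We now solve $M\rho=c$ one generation at a time. Before step $g$, the remaining right-hand side lies in the column space of $M_g$ and has valuation at least $-S_{g-1}$. This holds for $g=0$, since $\nu(c)\ge0$.

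By (8), the system has a solution whose block $y'$ for generation $g$ satisfies

$$\nu(y')\ge-8(g+1)-S_g. \tag{13}$$

Fix this block, and subtract $x^{8(g+1)}G_gy'$ from the right-hand side of the later rows. The result lies in the column space of $M_{g+1}$ and has valuation at least $-S_g$, so the induction continues.

The vector obtained is the unique solution $\rho$. Together, (12) and (13) give (7). $\blacksquare$

### D. Leakage with short seeds

**Lemma 5.** *Let $\varphi_1,\varphi_2$ be nonzero linear forms on $\mathcal K^n$, let $\kappa$ be an integer, and set*

$$E=\{y:\ \varphi_2(y)\ne0,\ \ \nu(\varphi_1(y))\ge\nu(\varphi_2(y))+\kappa\}.$$

*Let $U$ be uniform in $\mathcal O^n$, and let $\xi\in\mathcal O^n$ be random, with a $2^{-2d}$-biased reduction modulo $x^d$. Then*

$$\mathbb P(\xi\in E)\ge\mathbb P(U\in E)-3\cdot2^{-d}.$$

*Proof.* Multiply each form by a power of $x$ and adjust $\kappa$, so that both coefficient vectors have valuation $0$. Each $\varphi_i(U)$ is then uniform in $\mathcal O$.

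Let $E'$ be the part of $E$ on which neither form vanishes modulo $x^d$. Then $\mathbb P(U\in E')\ge\mathbb P(U\in E)-2\cdot2^{-d}$.

Membership in $E'$ is determined by the $2d$ bits of $(\varphi_1,\varphi_2)$ modulo $x^d$. These bits are $\mathbb F_2$-linear functions of the argument modulo $x^d$. The Fourier coefficients of their laws under $\xi$ and under $U$ thus differ by at most $2^{-2d}$. By Parseval's identity and the Cauchy–Schwarz inequality, the two laws are at statistical distance at most $2^d\cdot2^{-2d}=2^{-d}$. $\blacksquare$

We pass from the ideal model to the actual scheme one party at a time. Fix $u\in A$ and the coefficients of all other parties in $A$. We view $\mathcal G$ as an event in the vector $\xi_u=(\xi_{uj})_j$.

If the other $m-1$ rows of $M$ are dependent, this event is empty. Otherwise, the solutions of the other $m-1$ equations of $M\rho=c$ form a line $\{\rho^0+\theta v:\theta\in\mathcal K\}$, with $v\ne0$.

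If no point of the line satisfies (7), the event is again empty. Otherwise, take $\rho^0$ to be such a point. Then $\rho^0+\theta v$ satisfies (7) exactly when $\nu(\theta)\ge\kappa$, where

$$\kappa=\max_{j:\,v_j\ne0}\big(-b_{g(\tau(j))}-\nu(v_j)\big).$$

Define two linear forms in $\xi_u$ by

$$\varphi_1=a_{u1}+\sum_{j\in J}a_{uj}\rho^0_j,\qquad\varphi_2=\sum_{j\in J}a_{uj}v_j.$$

The matrix $M$ is invertible exactly when $\varphi_2(\xi_u)\ne0$. In that case, the equation of party $u$ gives $\theta=\varphi_1(\xi_u)/\varphi_2(\xi_u)$.

The form $\varphi_1$ is nonzero, as it contains $\xi_{u1}$. Hence $\mathcal G$ is either empty or an event of the form in Lemma 5. Replacing the ideal vector of party $u$ by its actual vector lowers $\mathbb P(\mathcal G)$ by at most $3\cdot2^{-d_u}$. The total loss is at most

$$3\sum_{u\ge1}2^{-d_u}=3\cdot2^{-\lambda-3}\sum_{g\ge0}2^g4^{-g}<2^{-\lambda}. \tag{14}$$

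### E. Conclusion

By Lemma 4 and (14), the actual scheme satisfies $\mathbb P(\mathcal G^c)\le2^{1-\lambda}\le\varepsilon$ for every unauthorized set. This proves privacy with $\omega$ public. Subsection B proves correctness, and (5) gives the share size.

Given the seeds, each $Y_t$ is $\mathbb F_2$-linear. At time $t$, the dealer uses only $k_1,\dots,k_t$ and at most $t$ dummy variables. Sharing and decoding consist of polynomial arithmetic and linear algebra on inputs of polynomial size. $\blacksquare$

## Appendix B. Proof of Theorem 2

Suppose that, for every seed and every $t\le2^{3\sigma+7}$, the part $Y_t$ takes at most $2^\sigma$ values.

Given $\omega$, let $V_t$ be the space of linear forms in the secret and the dummy variables that can be computed from $Y_t$. Then $|V_t|\le2^\sigma$. Let $e$ be the first coordinate of the secret. Say that a set $B$ *spans* if $e\in\sum_{t\in B}V_t$.

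If $B$ does not span and the secret is uniform, then $e$ is uniform and independent of the shares of $B$. Any decoder then errs with probability at least $1/2$. If $B$ spans, its view together with $\omega$ determines $e$. Consequently,

$$\mathbb P_\omega(B\text{ does not span})\le2\varepsilon\quad\text{if $B$ is authorized}, \tag{15}$$

$$\mathbb P_\omega(B\text{ spans})\le\varepsilon\quad\text{if $B$ is unauthorized}. \tag{16}$$

**A random unauthorized set.** Let $p=2^{\sigma+2}$ and $L=p^2$. Split the first $2pL=2^{3\sigma+7}$ parties into $L$ consecutive blocks of length $2p$. Block $i$ consists, in order, of $p-2$ unused parties, a pool $P_i$ of $p$ parties, and a tail $T_i$ of two parties.

Choose uniform pairs $Q_i\subset P_i$, independently of each other and of $\omega$. Define

$$A_0=\emptyset,\qquad A_i=A_{i-1}\cup(P_i\setminus Q_i)\cup T_i.$$

A set $B$ is authorized exactly when $2|B\cap[t]|-t>0$ for some $t$. For $B=A_L$, this quantity is $0$ at the start of a block and $-(p-2)$ after the unused parties. It stays at most $0$ inside the pool, equals $-2$ at the end of the pool, and returns to $0$ after the tail. Thus $A_L$ is unauthorized.

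For each $u\in P_i$, the set

$$B_{i,u}=A_{i-1}\cup(P_i\setminus\{u\})\cup T_i$$

reaches the value $2$ at the end of block $i$, so it is authorized.

Call block $i$ *sound* if $B_{i,u}$ spans for at least $p/2$ parties $u\in P_i$. This property depends only on $\omega,Q_1,\dots,Q_{i-1}$. By (15) and Markov's inequality, each block is unsound with probability at most $4\varepsilon$. A second application gives

$$\mathbb P(\text{fewer than }L/2\text{ blocks are sound})\le8\varepsilon. \tag{17}$$

**Each sound block may leak.** This step is a dual, linear form of the Kilian–Nisan collision argument; see [2]. Fix $\omega,Q_1,\dots,Q_{i-1}$ for which block $i$ is sound. Consider the nonempty affine space

$$\mathcal D=\Big\{(v_u)\in\prod_{u\in P_i}V_u:\ e-\sum_{u\in P_i}v_u\in\sum_{t\in A_{i-1}\cup T_i}V_t\Big\}.$$

If $B_{i,u}$ spans, some element of $\mathcal D$ has $v_u=0$. In a uniform element of $\mathcal D$, the coordinate $v_u$ is then uniform on a subspace of $V_u$. It vanishes with probability at least $2^{-\sigma}$.

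The expected number of zero coordinates is therefore at least $(p/2)2^{-\sigma}=2$. Some element of $\mathcal D$ has two zero coordinates. If $Q_i$ is this pair, then $A_i$ spans. This happens with conditional probability at least $\eta=2/p^2$.

**The leaks accumulate.** Let $R_i$ be the number of sound blocks among the first $i$. If $A_{i-1}$ spans, so does $A_i$. By the previous step,

$$\mathbf 1\{A_i\text{ does not span}\}\,(1-\eta)^{-R_i}$$

is a nonnegative supermartingale whose initial value is $1$. Hence

$$\mathbb P(A_L\text{ does not span and }R_L\ge L/2)\le(1-\eta)^{L/2}\le\exp(-1). \tag{18}$$

The events in (17) and (18), together with the event that $A_L$ spans, cover all outcomes. The last event has probability at most $\varepsilon$ by (16). We obtain $1\le9\varepsilon+\exp(-1)$, so $\varepsilon>0.07>1/15$, a contradiction. $\blacksquare$
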